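\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\arccoth}{arccoth}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{principle*}{Variable-Mass Principle}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Quantum walks and a differential equation in the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kuyanov, Drmota, Skopenkov, and Ustinov recently found uniform asymptotic formulae for the wave function of the one-dimensional quantum walk (Feynman checkers) in the whole $xt$-plane. The formulae involve the Airy function near the peaks and the gamma function near the light cone. We give a short real-variable proof of both, with the same ranges and error terms. At a fixed lattice point, the wave function satisfies a Schr\"odinger equation as a function of the mass, and one comparison lemma for this equation handles both transitions. The gamma function enters as a Taylor coefficient at infinite mass.
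\end{abstract}

\section{Introduction}

Feynman checkers, or the one-dimensional quantum walk, is a lattice model of an electron on a line \cite{FH,SU22}. Its wave function is an explicit oscillatory integral, whose behaviour at a large time $t$ depends on the speed $v=x/t$. It oscillates below a critical speed $\hat v$ and is exponentially small above it. Beyond the light cone $v=1$, it vanishes on every second lattice point. A \emph{uniform} asymptotic formula has to describe both transitions, at $v=\hat v$ and at $v=1$.

The oscillations and the decay were found by A.~Ambainis et al.~\cite{ABNVW}, and the Airy function at the first transition by H.~Carteret, M.~Ismail, and B.~Richmond~\cite{CIR}. T.~Sunada and T.~Tate~\cite{ST} proved error estimates in three separate regions. Uniform estimates between the peaks are due to M.~Skopenkov and A.~Ustinov~\cite{SU22,SU24} and, up to the peaks, to P.~Zakorko (as reported in~\cite{KDSU}). The whole plane was covered by F.~Kuyanov, M.~Drmota, M.~Skopenkov, and A.~Ustinov~\cite[Theorems~1 and~2]{KDSU}. For each transition, they bring the phase of an integral to a normal form by a global conformal change of variable. Most of their work goes into proving that this change is injective and analytic in $v$, using prime ends and families of boundary neighbourhoods.

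The wave function is also known to be hypergeometric \cite[Proposition~3]{SU24}. Inside the light cone, the amplitudes of the walk are Jacobi polynomials \cite{CIR,Konno}. Such polynomials also give the Fourier coefficients of powers of a Blaschke factor~\cite{SZ}, for which A.~Borichev, K.~Fouchet, and R.~Zarouf~\cite{BFZ} found the main terms in all ranges by saddle-point methods. Approximating Jacobi polynomials through their differential equation is a classical idea; see P.~Brussaard and H.~Tolhoek~\cite{BT} for rotation matrices, T.~M.~Dunster~\cite{Dunster}, and U.~Elias and H.~Gingold~\cite{EG}, who point out the link to quantum walks. The underlying methods are the Liouville--Green approximation and R.~Langer's change of variable~\cite{Langer}, with the error analysis of F.~Olver~\cite[Chapters~6 and~11]{Olver}.

\subsection{Contributions}

We give a new proof of the main results of~\cite{KDSU}, stated below as Theorems~\ref{th-airy} and~\ref{th-gamma}. It covers both components of the wave function and both parities of $x+t$, with the original ranges and error terms. It uses no contour deformation, no conformal mapping, and no theorem on turning points or coalescing saddles. We quote only Stirling's formula, standard properties of the Airy functions, and the stationary-phase formula at a non-degenerate point; see Appendix~\ref{sec-estimates}.

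The tools are the classical ones named above. Our contribution is to apply them to the mass, and to normalize the solution so that the sharp error terms come out without computing any correction term (Tab.~\ref{tab}). The paper~\cite{KDSU} obtains its main results from two theorems on more general integrals. We neither use nor reprove those two.

\begin{table}[h]
\centering
\caption{The two applications of the comparison lemma (Lemma~\ref{lm-comparison}).}
\label{tab}
\smallskip
\begin{tabular}{lll}
\toprule
 & \textbf{Airy phenomenon} & \textbf{Gamma phenomenon} \\
\midrule
Turning points in the interval used & one & none \\
Model solution & $\Ai(z)$ & $e^{-z}$ \\
Normalization & at the turning point & at infinite mass \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main idea}

The proof follows one rule.

\begin{principle*}
Keep the lattice point fixed and let the mass vary.
\end{principle*}

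\paragraph{A toy example}
The Bessel function $y(\mu)=J_x(te^{-\mu})$ satisfies $y''=(x^2-t^2e^{-2\mu})\,y$, and its Taylor series gives $y\sim (t/2)^xe^{-x\mu}/x!$ as $\mu\to+\infty$. The equation determines the decaying solution up to a constant, and the Taylor coefficient supplies the constant, with an exact factorial in it.

\paragraph{The gamma function}
Write the mass as $m=\sinh\mu$. After an elementary rescaling, the wave function becomes the decaying solution of
\[
y''=\left(x^2-\frac{t^2}{\cosh^2\mu}+g(\mu)\right)y,
\]
where $g$ does not depend on $x$ and $t$. Nothing happens to this equation as $(x,t)$ crosses the light cone. The whole transition there is contained in the first Taylor coefficient at $m=\infty$, which is a ratio of gamma functions.

\paragraph{The Airy function}
For $0<v<1$, the equation has a turning point at $\cosh\mu=1/v$. This is the mass for which $(x,t)$ lies exactly on the critical line. Normalizing at infinity would leave an error $O(t^{-4/3})$ there, whereas $O(t^{-3/2})$ is needed. So we normalize at the turning point itself. For this one mass, the phase of the integral becomes a pure cube after a real substitution.

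\subsection{Organization of the paper}

Sec.~\ref{sec-statements} contains the definition and the theorems. In Sec.~\ref{sec-equation}, we derive the equation and the comparison lemma. Secs.~\ref{sec-airy} and~\ref{sec-gamma} prove the two theorems and can be read in either order. Sec.~\ref{sec-future} discusses open directions, and Appendix~\ref{sec-estimates} collects standard estimates.

\section{Statements}
\label{sec-statements}

\subsection{Main notions}

\begin{definition}
(See \cite[Proposition~1]{SU24}, \cite[Definition~2]{KDSU})
For a \emph{mass} $m>0$, put
\[
\omega(p):=\arcsin\frac{\sin p}{\sqrt{1+m^2}},\qquad
a_1(p):=\frac{m}{\sqrt{m^2+\cos^2p}},\qquad
a_2(p):=1+\frac{\cos p}{\sqrt{m^2+\cos^2p}}=1+\omega'(p).
\]
For $k\in\{1,2\}$ and integers $x$ and $t\ge0$, the components of the \emph{wave function} are
\begin{equation}\label{eq-def}
\widetilde A_k(x,t,m):=i^{x-t+2-k}\,\psi_k(x,t,m),\qquad
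\psi_k(x,t,m):=\frac1{2\pi}\int_{-\pi}^{\pi}a_k(p)\,e^{ipx-i\omega(p)t}\,dp.
\end{equation}
\end{definition}

For $x+t+k$ even, these are the amplitudes of the quantum walk. The other parity belongs to its extension with antiparticles~\cite{SU24}.

\subsection{Main results}

Denote
\[
v:=\frac xt,\qquad \hat v:=\frac1{\sqrt{1+m^2}},\qquad \Delta:=(1+m^2)v^2-1,\qquad \rho:=\sqrt{\frac{1+v}{1-v}}\quad(\text{for }v<1).
\]
For $0\le v\le\hat v$, set
\[
\Theta(v,m):=\arctan\frac{\sqrt{-\Delta}}{m}-v\arctan\frac{\sqrt{-\Delta}}{mv},
\]
where the second term is $0$ at $v=0$. For $v\ge\hat v$, set
\[
L(v,m):=
\begin{cases}
v\arctanh\frac{\sqrt\Delta}{mv}-\arctanh\frac{\sqrt\Delta}{m}, & \text{if } v<1,\\
\frac12\log(1+m^2), & \text{if } v=1,\\
v\arccoth\frac{\sqrt\Delta}{mv}-\arccoth\frac{\sqrt\Delta}{m}, & \text{if } v>1.
\end{cases}
\]
Finally, let $\theta(v,m):=\left(\frac32\Theta\right)^{2/3}$ for $0\le v\le\hat v$, and $\theta(v,m):=-\left(\frac32L\right)^{2/3}$ for $\hat v\le v<1$.

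\begin{theorem}[Airy phenomenon; {\cite[Theorem~1]{KDSU}}]\label{th-airy}
Let $m>0$, $\delta\in(0;1)$, and $k\in\{1,2\}$. For all integers $x$ and $t>0$ with $0\le v\le1-\delta$,
\[
\widetilde A_k(x,t,m)=i^{x-t+2-k}\rho^{k-1}\,\frac{\sqrt m}{t^{1/3}}\left(\frac{4\theta}{-\Delta}\right)^{1/4}\Ai\bigl(-\theta\,t^{2/3}\bigr)
\begin{cases}
+\,O_m\left(t^{-3/2}\right), & \text{if } v\le\hat v,\\
\times\left(1+O_{m,\delta}\left(t^{-1}\right)\right), & \text{if } v\ge\hat v.
\end{cases}
\]
At $v=\hat v$, the ratio $4\theta/(-\Delta)$ takes its limiting value $2^{4/3}m^{-2/3}$.
\end{theorem}

\begin{theorem}[Gamma phenomenon; {\cite[Theorem~2]{KDSU}}]\label{th-gamma}
Let $m,\delta>0$ and $k\in\{1,2\}$. For all integers $x$ and $t>0$ with $v\ge\hat v+\delta$,
\[
\widetilde A_k(x,t,m)=i^{x-t+2-k}\sqrt{\frac mt}\;\frac{e^{-tL}}{\Delta^{1/4}}\cdot\frac{\bigl(|t-x|/(2e)\bigr)^{(t-x)/2}}{\Gamma\bigl((t-x+k)/2\bigr)}\left(\frac{t+x}{2}\right)^{\frac{k-1}2}\left(1+O_{m,\delta}\left(\frac1{x+t}\right)\right).
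\]
\end{theorem}

The line $t=0$ is treated in Remark~\ref{rm-zero}. The other three quadrants of the plane reduce to this one by the symmetries \cite[Proposition~6]{SU24}.

\subsection{Notation and conventions}

The constant in $O_{m,\delta}$ depends only on $m$ and $\delta$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$, and we put $z_+:=\max(z,0)$. We use the conventions $0^0=1$, $0\log0=0$, and $1/\Gamma(n)=0$ for integers $n\le0$.

The variable mass is $\sinh\mu$ with $\mu>0$, and the mass $m$ of the theorems corresponds to $\mu_0:=\arcsinh m$. When $\Delta,\Theta,L,\theta$ are regarded as functions of $\mu$, they are evaluated at the mass $\sinh\mu$, and a prime means $\partial/\partial\mu$. We set
\[
Q(\mu):=v^2-\frac1{\cosh^2\mu}=\frac{\Delta}{\cosh^2\mu}.
\]
For $0<v<1$, its only zero is the \emph{turning point} $\mu_v:=\arccosh(1/v)$. Note that $\mu_v$ decreases in $v$ and $\mu_{\hat v}=\mu_0$.

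\section{Equation in the mass}
\label{sec-equation}

In this section, $x\ge1$ is an integer, $t>0$ is real, and $k\in\{1,2\}$.

\subsection{The equation and its phase}

\begin{proposition}[Equation in the mass]\label{prop-ode}
The function $y(\mu):=\psi_k(x,t,\sinh\mu)/\sqrt{\tanh\mu}$ satisfies
\begin{gather}
\label{eq-ode}
y''=(t^2Q+g)\,y,\qquad\text{where}\quad g(\mu):=\frac{(k-1)^2-1/4}{\sinh^2\mu}+\frac1{4\cosh^2\mu},\\
\label{eq-infinity}
\lim_{\mu\to+\infty}e^{x\mu}\,y(\mu)=\frac{2^x\,\Gamma\bigl((t+x+k)/2\bigr)}{x!\,\Gamma\bigl((t-x+k)/2\bigr)}.
\end{gather}
\end{proposition}

\begin{proof}
Put $j:=2-k$, $c:=1/\cosh\mu$, and $T:=\tanh\mu$. Then $\sin\omega=c\sin p$ and $a_1=T/\cos\omega$. In $\psi_2$, the amplitude $1+\omega'(p)$ can be replaced with $1+v$, because $i(x-t\omega'(p))\,e^{ipx-i\omega(p)t}$ is the derivative of a periodic function. Hence
\[
y=(1+v)^{k-1}\,T^{j-1/2}\,I,\qquad
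I:=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ipx}f(c\sin p)\,dp,\qquad
f(s):=\frac{e^{-it\arcsin s}}{(1-s^2)^{j/2}}.
\]

Expand $f(s)=\sum f_ns^n$ for $|s|<1$. Differentiation gives $(1-s^2)f''-(2j+1)sf'+(t^2-j^2)f=0$. Together with $f_0=1$ and $f_1=-it$, this yields
\[
(n+1)(n+2)f_{n+2}=\bigl((n+j)^2-t^2\bigr)f_n,\qquad
f_n=(-2i)^n\left(\frac t2\right)^{k-1}\frac{\Gamma\bigl((t+n+j)/2\bigr)}{n!\,\Gamma\bigl((t-n+k)/2\bigr)}.
\]
The numbers $S_n:=\frac1{2\pi}\int_{-\pi}^\pi e^{ipx}\sin^np\,dp$ vanish for $n<x$, and $S_x=(i/2)^x$. Two integrations by parts give $\bigl((n+2)^2-x^2\bigr)S_{n+2}=(n+1)(n+2)S_n$. Thus $I=\sum_{n\ge x}b_nc^n$, where $b_n:=f_nS_n$ satisfy
\[
\bigl((n+2)^2-x^2\bigr)b_{n+2}=\bigl((n+j)^2-t^2\bigr)b_n.
\]
Since $c\sim2e^{-\mu}$, the limit in~\eqref{eq-infinity} is $2^x(1+v)^{k-1}b_x$, which equals the stated value.

The recurrence means that $(D^2-x^2)I=c^2\bigl((D+j)^2-t^2\bigr)I$, where $D:=c\,\partial/\partial c=-T^{-1}\partial/\partial\mu$. As $1-c^2=T^2$ and $T'=c^2$, this reads
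\[
I''+(2j-1)\frac{T'}{T}\,I'=(t^2Q+j^2c^2)\,I.
\]
Multiplying $I$ by $T^{j-1/2}$ removes the first derivative. We get~\eqref{eq-ode} with $g=j^2c^2+T^{1/2-j}(T^{j-1/2})''$, and this is the stated function.
\end{proof}

Equation~\eqref{eq-ode} is a normal form of the hypergeometric equation. Its phase integrals are $L$ and $\Theta$.

\begin{lemma}[Lagrangian]\label{lm-L}
Let $v>0$. Then $L'=\sqrt Q$ where $Q>0$, and $\Theta'=-\sqrt{-Q}$ where $Q<0$. For $v<1$, both $L$ and $\Theta$ vanish at $\mu_v$. Moreover,
\begin{equation}\label{eq-L-infinity}
\lim_{\mu\to+\infty}2^xe^{tL-x\mu}=\left(\frac xe\right)^x\left(\frac{|t-x|}{2e}\right)^{\frac{t-x}2}\left(\frac{t+x}{2e}\right)^{-\frac{t+x}2}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $m=\sinh\mu$. Since $m^2v^2-\Delta=1-v^2$ and $m^2-\Delta=(1-v^2)\cosh^2\mu$, all three cases in the definition of $L$ say that
\[
L=v\log\bigl(mv+\sqrt\Delta\bigr)-\log\frac{m+\sqrt\Delta}{\cosh\mu}+\frac{1-v}2\log|1-v^2|.
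\]
The first two logarithms have derivatives $v\cosh\mu/\sqrt\Delta$ and $1/(\sqrt\Delta\cosh\mu)$. So $L'=\sqrt\Delta/\cosh\mu=\sqrt Q$. The two arctangents in $\Theta$ have derivatives $-1/(\sqrt{-\Delta}\cosh\mu)$ and $-v\cosh\mu/\sqrt{-\Delta}$. So $\Theta'=-\sqrt{-Q}$. At $\mu_v$, we have $\Delta=0$, and hence $L=\Theta=0$. As $\mu\to+\infty$,
\[
L-v\mu\to v\log v-\frac{1+v}2\log(1+v)+\frac{1-v}2\log|1-v|.
\]
Multiplying by $t$ and exponentiating gives~\eqref{eq-L-infinity}.
\end{proof}

\subsection{Comparison with a model equation}

Our model solutions come from the Liouville transformation, which is checked by differentiation. If $F''(z)=W(z)F(z)$ and $z(\mu)$ is smooth with $z'>0$, then
\begin{equation}\label{eq-liouville}
Y:=(z')^{-1/2}F(z)\qquad\text{satisfies}\qquad Y''=\Bigl((z')^2\,W(z)+(z')^{1/2}\bigl((z')^{-1/2}\bigr)''\Bigr)Y.
\end{equation}
The transformation preserves Wronskians. The next lemma is the usual successive-approximation argument; cf.~\cite[Chapter~6]{Olver}.

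\begin{lemma}[Comparison]\label{lm-comparison}
Let $h$, $M>0$, and $E>0$ be continuous on $[\mu_*;+\infty)$, where $\mu_*>0$. Assume that $E$ is nondecreasing, $M/E\to0$ at infinity, and $\Phi(\mu):=2\int_\mu^\infty M^2|h|$ is finite. Let $Y,Z$ solve the equation $Y''=(t^2Q+g-h)\,Y$ and satisfy
\[
YZ'-Y'Z=1,\qquad |Y|\le M/E,\qquad |Z|\le ME.
\]
Then $y=\lambda w$ on $[\mu_*;+\infty)$ for a constant $\lambda$ and a function $w$ such that
\begin{gather}
\label{eq-volterra}
w(\mu)=Y(\mu)+Y(\mu)\int_\mu^\infty Zhw-Z(\mu)\int_\mu^\infty Yhw,\\
\label{eq-crude}
|w-Y|\le\bigl(e^{\Phi}-1\bigr)M/E.
\end{gather}
\end{lemma}

\begin{proof}
Set $w_0:=Y$ and $w_{n+1}(\mu):=\int_\mu^\infty\bigl(Y(\mu)Z(s)-Z(\mu)Y(s)\bigr)h(s)w_n(s)\,ds$. For $s\ge\mu$, the expression in large parentheses is at most $2M(\mu)M(s)E(s)/E(\mu)$ in absolute value. By induction, $|w_n|\le(M/E)\,\Phi^n/n!$. So $w:=\sum w_n$ satisfies~\eqref{eq-volterra} and~\eqref{eq-crude}. Differentiating~\eqref{eq-volterra} twice shows that $w$ solves~\eqref{eq-ode}, and $w\not\equiv0$ because $Y\not\equiv0$.

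Both $w$ and $y$ tend to $0$ at infinity, by~\eqref{eq-crude} and~\eqref{eq-infinity}. Since $t^2Q+g\to x^2>0$, this coefficient is positive beyond some $\mu_1\ge\mu_*$. There a real solution has no positive maximum and no negative minimum. Hence a solution vanishing at $\mu_1$ and at infinity is zero. Some nontrivial combination of $y$ and $w$ vanishes at $\mu_1$, so $y=\lambda w$.
\end{proof}

\section{Airy phenomenon}
\label{sec-airy}

\subsection{Change of variable}

For $0<v<1$ and $\mu>0$, Langer's variable is $\zeta(\mu):=-\theta(v,\sinh\mu)$.

\begin{lemma}[Change of variable]\label{lm-zeta}
The function $\zeta$ is smooth in $(v,\mu)$, with $\zeta'>0$ and $\zeta\,(\zeta')^2=Q$. At $\mu=\mu_v$, we have $\zeta=0$ and $\zeta'\cosh\mu=(2\sinh\mu)^{1/3}$. For each compact $K\subset(0;1)$ and each $\mu_*>0$,
\begin{equation}\label{eq-h}
h:=g-(\zeta')^{1/2}\bigl((\zeta')^{-1/2}\bigr)''=O_{K,\mu_*}\left(\frac{(\zeta')^2}{1+\zeta^2}\right)\qquad\text{for } v\in K,\ \mu\ge\mu_*.
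\end{equation}
\end{lemma}

\begin{proof}
Since $Q'=2\sinh\mu/\cosh^3\mu>0$, we can write $Q=(\mu-\mu_v)\,q(\mu)$ with $q$ positive and smooth in $(v,\mu)$. By Lemma~\ref{lm-L}, $\frac23|\zeta|^{3/2}=\bigl|\int_{\mu_v}^\mu\sqrt{|Q|}\bigr|$, that is,
\[
\zeta=(\mu-\mu_v)\left(\frac32\int_0^1\sqrt{s\,q\bigl(\mu_v+s(\mu-\mu_v)\bigr)}\,ds\right)^{2/3}.
\]
So $\zeta$ is smooth, $\zeta\,(\zeta')^2=Q$, $\zeta'>0$, and $\zeta'(\mu_v)^3=q(\mu_v)=Q'(\mu_v)$.

For bounded $\mu$, estimate~\eqref{eq-h} follows by compactness. For large $\mu$, uniformly in $v\in K$, we have $Q\asymp1$, $L\asymp\mu$, and $g,Q',Q''=O(e^{-2\mu})$. The function $(\zeta')^{-1/2}=\left(\frac32L\right)^{1/6}Q^{-1/4}$ has the logarithmic derivative $\ell=\frac{\sqrt Q}{6L}-\frac{Q'}{4Q}$. Thus $h=g-\ell'-\ell^2=O(\mu^{-2})$, while $(\zeta')^2/(1+\zeta^2)=Q/(\zeta+\zeta^3)\asymp\mu^{-2}$.
\end{proof}

The lemma gives $4\theta/(-\Delta)=4/(\zeta'\cosh\mu)^2$. In particular, this ratio is positive and continuous, and it equals $2^{4/3}m^{-2/3}$ at $v=\hat v$. Put
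\begin{equation}\label{eq-Y}
z:=t^{2/3}\zeta,\qquad Y:=(z')^{-1/2}\Ai(z).
\end{equation}
In this notation, Theorem~\ref{th-airy} says that $y(\mu_0)$ equals $\sqrt2\,\rho^{k-1}Y(\mu_0)$ up to the stated error.

\subsection{Value at the turning point}

\begin{lemma}[Turning point]\label{lm-turning}
For each compact $K\subset(0;1)$ and integers $x$ and $t>0$ with $v\in K$,
\[
y(\mu_v)=\sqrt2\,\rho^{k-1}\,Y(\mu_v)\left(1+O_K\bigl(t^{-4/3}\bigr)\right).
\]
\end{lemma}

\begin{proof}
Consider integral~\eqref{eq-def} at the mass $m_v:=\sinh\mu_v=\sqrt{1-v^2}/v$. Its phase is $t\varphi(p)$, where
\[
\varphi(p):=vp-\arcsin(v\sin p)=\tfrac16v(1-v^2)\,p^3+O(p^5).
\]
The function $\varphi$ is odd, and $\varphi'(p)>0$ for $0<|p|\le\pi$. Fix a smooth even cutoff $\chi(p)$ supported in $(-\pi;\pi)$ and equal to $1$ near $0$. The part of the integral with the factor $1-\chi$ is $O_K(t^{-2})$ after two integrations by parts; the boundary terms cancel by periodicity.

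In the part with the factor $\chi$, substitute $u:=p\,\bigl(3\varphi(p)/p^3\bigr)^{1/3}$. This function is odd and smooth in $(p,v)$, and $du/dp>0$. We obtain $\frac1{2\pi}\int G(u)\,e^{itu^3/3}\,du$ with an even function $G$, whose support and derivatives are bounded uniformly in $v\in K$. Since $a_k(0)=\rho^{k-1}\sqrt{1-v^2}$,
\[
G(0)=a_k(0)\left(\tfrac12v(1-v^2)\right)^{-1/3}=\rho^{k-1}(2m_v)^{1/3}.
\]
By Lemma~\ref{lm-cubic} in the appendix, $\psi_k(x,t,m_v)=\rho^{k-1}(2m_v/t)^{1/3}\Ai(0)+O_K(t^{-5/3})$. On the other hand, $\sqrt{2\tanh\mu_v}\;Y(\mu_v)=(2m_v/t)^{1/3}\Ai(0)$ by Lemma~\ref{lm-zeta}.
\end{proof}

\subsection{Proof of the Airy phenomenon (Theorem~\ref{th-airy})}

\begin{proof}[Proof of Theorem~\ref{th-airy}]
We may assume that $t$ is large. Indeed, only finitely many $(x,t)$ remain, and the main term does not vanish for $v\ge\hat v$.

\emph{Case 1: $v\ge\hat v/2$.} Let $v^+:=\hat v$ if $v\le\hat v$, and $v^+:=1-\delta$ otherwise. Put $K:=[\hat v/2;v^+]$ and $\mu_*:=\mu_{v^+}$, so that $\mu_0,\mu_v\ge\mu_*$. All constants below depend only on $K$. In particular, they do not depend on $\delta$ when $v\le\hat v$.

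Apply Lemma~\ref{lm-comparison} with $h$ from~\eqref{eq-h}, $Y$ from~\eqref{eq-Y}, and
\[
Z:=\pi\,(z')^{-1/2}\Bi(z),\qquad M:=C\,(z')^{-1/2}(1+|z|)^{-1/4},\qquad E:=\exp\bigl(\tfrac23z_+^{3/2}\bigr).
\]
Here $Y$ and $Z$ solve the required equation by~\eqref{eq-liouville}, because $(z')^2z=t^2Q$. They obey the required bounds by~\eqref{eq-airy-bounds}. Also $M/E\to0$, because $M\le C\,(t^2Q)^{-1/4}$ for $\mu>\mu_v$. By~\eqref{eq-h},
\begin{equation}\label{eq-measure}
M^2|h|\,d\mu=\frac{O(t^{-4/3})\,dz}{(1+|z|)^{1/2}(1+\zeta^2)},\qquad\text{hence}\qquad
\Phi=O\left(\frac1t\int_{-\infty}^{+\infty}\frac{d\zeta}{|\zeta|^{1/2}(1+\zeta^2)}\right)=O\left(\frac1t\right).
\end{equation}
So $y=\lambda w$ with $w=O(M/E)$. We estimate $w$ on each side of the turning point and then find $\lambda$.

For $\mu\ge\mu_v$, we have $M/E=O(Y)$ by~\eqref{eq-airy-bounds}. So~\eqref{eq-crude} gives
\begin{equation}\label{eq-right}
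w=Y\left(1+O(t^{-1})\right).
\end{equation}
For $\mu_*\le\mu\le\mu_v$, we have $E=1$, $z'\asymp t^{2/3}$, and $|z|=O(t^{2/3})$. Put $\alpha:=1+\int_{\mu_v}^\infty Zhw=1+O(t^{-1})$. By~\eqref{eq-volterra} and~\eqref{eq-measure},
\begin{equation}\label{eq-left}
\begin{split}
w-\alpha Y&=Y\int_\mu^{\mu_v}Zhw-Z\int_\mu^\infty Yhw=O\left(M\int_\mu^\infty\frac{M^2|h|}{E^2}\right)\\
&=O\left(\frac{M}{t^{4/3}}\int_z^\infty\frac{\exp\bigl(-\frac43s_+^{3/2}\bigr)}{(1+|s|)^{1/2}}\,ds\right)=O\left(\frac{(1+|z|)^{1/4}}{t^{5/3}}\right).
\end{split}
\end{equation}

At $\mu=\mu_v$, we have $z=0$ and $Y\asymp t^{-1/3}$, so~\eqref{eq-left} gives $w(\mu_v)=Y(\mu_v)\bigl(\alpha+O(t^{-4/3})\bigr)$. Comparing with Lemma~\ref{lm-turning}, we get
\begin{equation}\label{eq-lambda}
\lambda\alpha=\sqrt2\,\rho^{k-1}\left(1+O(t^{-4/3})\right),\qquad \lambda=\sqrt2\,\rho^{k-1}\left(1+O(t^{-1})\right).
\end{equation}
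Now take $\mu=\mu_0$. If $v\ge\hat v$, then $\mu_0\ge\mu_v$, and~\eqref{eq-right} and~\eqref{eq-lambda} give $y=\sqrt2\,\rho^{k-1}Y\,(1+O(t^{-1}))$. If $v\le\hat v$, then $\mu_0\le\mu_v$ and $Y=O(t^{-1/3})$. In this case,~\eqref{eq-left} and~\eqref{eq-lambda} give
\[
y-\sqrt2\,\rho^{k-1}Y=O\left(t^{-5/3}(1+|z|)^{1/4}\right)=O\bigl(t^{-3/2}\bigr).
\]

\emph{Case 2: $0\le v\le\hat v/2$.} There is no transition in this range, and ordinary stationary phase applies, as in~\cite{SU22,SU24}. The function $\omega'(p)$ is even and decreases from $\hat v$ to $-\hat v$ on $[0;\pi]$. So the odd phase $\varphi(p):=vp-\omega(p)$ has exactly two critical points $\pm\hat p$ in $[-\pi;\pi]$, where $\cos\hat p=mv/\sqrt{1-v^2}$. We compute
\[
\varphi(\hat p)=-\Theta,\qquad \varphi''(\hat p)=\frac{(1-v^2)\sqrt{-\Delta}}{m}\asymp1,\qquad a_k(\pm\hat p)=\rho^{k-1}\sqrt{1-v^2}.
\]
The integrand of~\eqref{eq-def} is periodic. Take a partition of unity on the circle and apply~\eqref{eq-stationary} near $\pm\hat p$, and integration by parts elsewhere. This gives
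\[
\psi_k(x,t,m)=\rho^{k-1}\sqrt{\frac{2m}{\pi t}}\;\frac{\cos(t\Theta-\pi/4)}{(-\Delta)^{1/4}}+O_m\bigl(t^{-3/2}\bigr).
\]
In this range, $\Theta$ is continuous and positive (by Lemma~\ref{lm-L} for $v>0$), so $\theta\asymp1$. By~\eqref{eq-airy-osc}, the main term of the theorem, divided by $i^{x-t+2-k}$, has the same expansion.
\end{proof}

\begin{remark}
Since $\theta=O_m(\hat v-v)$ for $v\le\hat v$, the proof gives the error $O_m\bigl(t^{-5/3}+t^{-3/2}(\hat v-v)^{1/4}\bigr)$ there. This is slightly smaller than the stated one near the peak.
\end{remark}

\section{Gamma phenomenon}
\label{sec-gamma}

\begin{proof}[Proof of Theorem~\ref{th-gamma}]
All constants depend only on $m$ and $\delta$. For $\mu\ge\mu_0$, we have $v\cosh\mu\ge1+\delta$. So the function
\[
P:=tL'=t\sqrt Q=x\sqrt{1-(v\cosh\mu)^{-2}}
\]
satisfies $P\asymp x$ and $P',P''=O(xe^{-2\mu})$. Apply Lemma~\ref{lm-comparison} with $\mu_*:=\mu_0$ and
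\[
M:=(2P)^{-1/2},\qquad E:=e^{tL},\qquad Y:=M/E,\qquad Z:=ME,\qquad h:=g-P^{1/2}\bigl(P^{-1/2}\bigr)''.
\]
Here $Y$ and $Z$ solve the required equation by~\eqref{eq-liouville} with $z=tL$ and $F(z)=e^{\mp z}/\sqrt2$. Since $h=O(e^{-2\mu})$, we get $\Phi=O(e^{-2\mu}/x)$. Therefore
\[
y=\lambda Y\left(1+O\bigl(e^{-2\mu}/x\bigr)\right)\qquad\text{for }\mu\ge\mu_0.
\]
Let $\mu\to+\infty$, so that $P\to x$, and put $N:=(t+x)/2$. By~\eqref{eq-infinity} and~\eqref{eq-L-infinity},
\[
\lambda=\lim_{\mu\to+\infty}\frac yY=\frac{\sqrt{2x}\,(x/e)^x}{x!}\cdot\frac{\Gamma(N+k/2)}{(N/e)^N}\cdot\frac{\bigl(|t-x|/(2e)\bigr)^{(t-x)/2}}{\Gamma\bigl((t-x+k)/2\bigr)}.
\]
By Stirling's formula~\eqref{eq-stirling}, the product of the first two fractions is $\sqrt2\,N^{(k-1)/2}\,(1+O(1/x))$. We leave the third one as it is. Finally, at $\mu=\mu_0$,
\[
\psi_k=\sqrt{\tanh\mu_0}\;y,\qquad \sqrt{2\tanh\mu_0}\;Y=\sqrt{\frac mt}\;\frac{e^{-tL}}{\Delta^{1/4}},
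\]
and $1/x=O(1/(x+t))$ because $v>\hat v$. The theorem follows.
\end{proof}

\begin{remark}\label{rm-zero}
This proof estimates $\psi_k$ for every real $t>0$. Take $\delta=1$ and let $t\to0$ with $x\ge1$ fixed. Then $t^2\Delta\to(1+m^2)x^2$ and $tL\to x\arcsinh m$, so
\[
\widetilde A_k(x,0,m)=i^{x+2-k}\sqrt{\frac mx}\;\frac{e^{-x\arcsinh m}}{(1+m^2)^{1/4}}\cdot\frac{\bigl(x/(2e)\bigr)^{-x/2}}{\Gamma\bigl((k-x)/2\bigr)}\left(\frac x2\right)^{\frac{k-1}2}\left(1+O_m\left(\frac1x\right)\right).
\]
\end{remark}

\section{Conclusions and future work}
\label{sec-future}

Both transitions of the quantum walk can be read off equation~\eqref{eq-ode}: one from its turning point and the other from its decaying solution at infinity. The argument needs an exact differential equation, so it does not extend to the general integrals of~\cite{KDSU}. On the other hand, the mass is now the independent variable, which suggests looking for estimates that are uniform in $m$ as well. As $m\to0$, the pole of $g$ at $\mu=0$ matters, and the natural model solutions are Bessel functions, as in the continuum limit~\cite{SU24}.

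\appendix

\section{Elementary asymptotic estimates}
\label{sec-estimates}

We quote three textbook facts.

\paragraph{Airy functions} (See \cite[\S\S9.2, 9.5, 9.7, 9.9]{NIST}.) The functions $\Ai(z)=\frac1{2\pi}\int_{-\infty}^{+\infty}e^{i(zu+u^3/3)}du$ and $\Bi(z)$ solve $F''=zF$ and have the Wronskian $1/\pi$. There is an absolute constant $C$ such that for all real $z$,
\begin{equation}\label{eq-airy-bounds}
|\Ai(z)|\le\frac{C\exp\bigl(-\frac23z_+^{3/2}\bigr)}{(1+|z|)^{1/4}},\qquad
\pi|\Bi(z)|\le\frac{C\exp\bigl(\frac23z_+^{3/2}\bigr)}{(1+|z|)^{1/4}}.
\end{equation}
For $z\ge0$, the function $\Ai(z)$ is also bounded below by a positive multiple of its upper bound. For $s\ge1$,
\begin{equation}\label{eq-airy-osc}
\Ai(-s)=\pi^{-1/2}s^{-1/4}\cos\left(\tfrac23s^{3/2}-\tfrac\pi4\right)+O\bigl(s^{-7/4}\bigr).
\end{equation}

\paragraph{Stirling's formula} (See \cite[\S5.11]{NIST}.) For $b\in\{\frac12,1\}$ and $N\ge\frac12$,
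\begin{equation}\label{eq-stirling}
\Gamma(N+b)=\sqrt{2\pi}\,N^{b-1/2}\,(N/e)^N\,e^{O(1/N)}.
\end{equation}

\paragraph{Stationary phase} (See \cite[Theorem~7.7.5]{Hormander}.) Let $a$ and a real function $\varphi$ be smooth on a segment, with $a$ supported in its interior. Suppose that $\varphi$ has exactly one critical point $\hat p$, that $\hat p$ is interior, and that $\pm\varphi''(\hat p)>0$. Then for $t\ge1$,
\begin{equation}\label{eq-stationary}
\int a(p)\,e^{it\varphi(p)}\,dp=\sqrt{\frac{2\pi}{t\,|\varphi''(\hat p)|}}\;a(\hat p)\,e^{it\varphi(\hat p)\pm i\pi/4}+O\bigl(t^{-3/2}\bigr).
\end{equation}
The error is uniform if $a$ and $\varphi$ depend smoothly on a parameter from a compact set and satisfy these assumptions throughout.

\medskip
We also need the classical analogue for a cubic phase.

\begin{lemma}[Cubic phase]\label{lm-cubic}
For an even smooth compactly supported function $G$ and $t>0$,
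\[
\frac1{2\pi}\int G(u)\,e^{itu^3/3}\,du=t^{-1/3}\,G(0)\Ai(0)+O\bigl(t^{-5/3}\bigr).
\]
The constant depends only on bounds for the support of $G$ and for its derivatives of orders $0,\dots,6$.
\end{lemma}

\begin{proof}
Write $G(u)=\int\widehat G(\xi)\,e^{i\xi u}\,d\xi$, where $\widehat G$ is even and $\widehat G(\xi)=O\bigl((1+|\xi|)^{-6}\bigr)$. By Parseval's identity, the left side equals $t^{-1/3}\int\widehat G(\xi)\Ai(\xi t^{-1/3})\,d\xi$, and only the even part of $\Ai$ contributes. Since $\Ai$ is bounded and $\Ai''(0)=0$, we have $\frac12\bigl(\Ai(s)+\Ai(-s)\bigr)=\Ai(0)+O(s^4)$ for all real $s$. It remains to put $s=\xi t^{-1/3}$ and integrate.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ABNVW} A.~Ambainis, E.~Bach, A.~Nayak, A.~Vishwanath, and J.~Watrous. One-dimensional quantum walks. In \emph{Proc.\ 33rd ACM Symposium on Theory of Computing}, 37--49, 2001.

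\bibitem{BFZ} A.~Borichev, K.~Fouchet, and R.~Zarouf. On the Fourier coefficients of powers of a Blaschke factor and strongly annular functions. arXiv:2107.00405, 2021.

\bibitem{BT} P.~J.~Brussaard and H.~A.~Tolhoek. Classical limits of Clebsch--Gordan coefficients, Racah coefficients and $D^l_{mn}(\varphi,\vartheta,\psi)$-functions. \emph{Physica}, 23:955--971, 1957.

\bibitem{CIR} H.~A.~Carteret, M.~E.~H.~Ismail, and B.~Richmond. Three routes to the exact asymptotics for the one-dimensional quantum walk. \emph{J.~Phys.~A}, 36:8775--8795, 2003.

\bibitem{Dunster} T.~M.~Dunster. Asymptotic approximations for the Jacobi and ultraspherical polynomials, and related functions. \emph{Methods Appl.\ Anal.}, 6(3), 1999.

\bibitem{EG} U.~Elias and H.~Gingold. On the approximation of the Jacobi polynomials. \emph{Rocky Mountain J.~Math.}, 37(1), 2007.

\bibitem{FH} R.~P.~Feynman and A.~R.~Hibbs. \emph{Quantum Mechanics and Path Integrals}. McGraw-Hill, 1965.

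\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators~I}. Springer, 2nd edition, 1990.

\bibitem{Konno} N.~Konno. A new type of limit theorems for the one-dimensional quantum random walk. arXiv:quant-ph/0206103, 2002.

\bibitem{KDSU} F.~Kuyanov, M.~Drmota, M.~Skopenkov, and A.~Ustinov. Quantum walks and conformal mappings. arXiv:2611.30403, 2026.

\bibitem{Langer} R.~E.~Langer. On the asymptotic solutions of ordinary differential equations, with an application to the Bessel functions of large order. \emph{Trans.\ Amer.\ Math.\ Soc.}, 33:23--64, 1931.

\bibitem{Olver} F.~W.~J.~Olver. \emph{Asymptotics and Special Functions}. A~K~Peters, 1997.

\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, and C.~W.~Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{SU22} M.~Skopenkov and A.~Ustinov. Feynman checkers: towards algorithmic quantum theory. \emph{Russian Math.\ Surveys}, 77(3), 2022. arXiv:2007.12879.

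\bibitem{SU24} M.~Skopenkov and A.~Ustinov. Feynman checkers: lattice quantum field theory with real time. \emph{Anal.\ Math.\ Phys.}, 14, 2024. arXiv:2208.14247.

\bibitem{ST} T.~Sunada and T.~Tate. Asymptotic behavior of quantum walks on the line. \emph{J.~Funct.\ Anal.}, 262:2608--2645, 2012.

\bibitem{SZ} O.~Szehr and R.~Zarouf. On the asymptotic behavior of Jacobi polynomials with first varying parameter. arXiv:1605.02509, 2016.

\end{thebibliography}
}

\end{document}
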